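\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}

\begin{document}

\title{Coherent activity in excitatory networks with unreliable synapses:\\
The value of the critical connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of diluted excitatory networks of leaky integrate-and-fire neurons
show that collective oscillations appear above a critical mean connectivity
which does not grow with the network size. We derive this threshold for
unreliable synapses (annealed disorder). We work in the thermodynamic limit at
finite connectivity $K$, without a weak-coupling or white-noise approximation.
We prove that the collective eigenvalue of the asynchronous state is
$\lambda_0+\lambda_1/K+O(K^{-2})$, where $\lambda_0$ is the fully coupled value,
and we obtain $\lambda_1$ in closed form. Hence a finite connectivity
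destabilizes the asynchronous state whenever the fully coupled network has a
simple unstable mode. The critical connectivity of this mode is
$-\Rea\lambda_1/\Rea\lambda_0$, up to an additive error which stays bounded as
the threshold diverges. For the parameters simulated by Tattini, Olmi and
Torcini the formula gives $248$, with no fitted constant, against their measured
$225\pm25$. As the inverse pulse width $\alpha$ decreases to the fully coupled
bifurcation point, the threshold diverges as $172/(\alpha-8.34)$.
\end{abstract}

\maketitle

{\bf
A neuron in a diluted network samples only a small part of the population
activity. The sampling error acts as a noise, which competes with the tendency
of excitatory neurons to oscillate together. For synapses that transmit at
random, we calculate the outcome of this competition. The result is an explicit
formula, with a controlled error, for the number of inputs per neuron at which
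the collective oscillation starts to grow.
}

\section{Introduction}

Fully coupled excitatory leaky integrate-and-fire (LIF) neurons have an
Asynchronous State (AS), whose spectrum was found by Abbott and van
Vreeswijk~\cite{abbott}. For sufficiently fast synapses the AS gives way to
Partial Synchronization (PS), in which the mean field is periodic~\cite{vvres}.
PS survives moderate noise and dilution~\cite{mohanty,olmi}.

Tattini, Olmi and Torcini~\cite{tattini} simulated this model on
Erd\H{o}s--R\'enyi graphs. They observed that PS requires a minimal mean
connectivity, which saturates in large networks at $225\pm25$ for unreliable
synapses and at $725\pm25$ for reliable ones. Luccioli et al.~\cite{luccioli}
found finite thresholds in other sparse networks, again numerically. They
interpreted dilution qualitatively as an effective noise and suggested that an
analytic treatment might be possible at weak coupling.

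Existing theories address different situations. Ref.~\cite{abbott} includes a
phase diffusion of prescribed strength. Golomb and Hansel~\cite{golomb} estimate
a critical number of inputs at weak coupling, from the spread of the in-degrees.
Brunel and Hakim~\cite{brunel} replace the input of a sparse network by white
noise, and Goldobin et al.~\cite{goldobin} retain the shot noise for quadratic
neurons with instantaneous synapses. Rigorous stability and Hopf criteria exist
for neurons that fire with a stochastic intensity~\cite{cormier}. In the model
of Ref.~\cite{tattini} the coupling is finite, the threshold is sharp, and the
noise is filtered by the synapse and modulated by the oscillation itself. To our
knowledge, its critical connectivity has been neither calculated nor proved to
be finite. Here we do both for unreliable synapses.

Section II defines the model and its stability problem. Section III states the
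result and compares it with the published simulations. The expansion in $1/K$ is
proved in Sect.~IV, and its first coefficient is calculated in Sect.~V.
Section VI discusses the scope of the result.

\section{Model and Methods}

\subsection{The Model}

The membrane potentials of $N$ neurons obey
\begin{equation}
\dot x_i=a-x_i+I_i(t),\qquad a>1 .
\end{equation}
When $x_i$ reaches $1$, the neuron emits a spike and is reset to $0$. Each spike
reaches each neuron independently with probability $K/N$, so that $K$ is the
mean connectivity $\langle k\rangle$ of Ref.~\cite{tattini}. A spike received at
time $\tau$ adds $(g/K)s(t-\tau)$ to the current, where $0<g<1$ and
\begin{equation}
s(t)=\alpha^2te^{-\alpha t}\quad(t\ge0),\qquad
\hat s(z)=\int_0^\infty e^{-zt}s(t)\,dt=\frac{\alpha^2}{(\alpha+z)^2}.
\end{equation}

\subsection{The Thermodynamic Limit}

Let $\nu(t)$ be the population firing rate. For $N\to\infty$ at fixed $K$, the
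randomly thinned spike trains reaching different neurons become independent
Poisson processes of rate $K\nu(t)$. We take this standard description as the
definition of the infinite network.

Put $\varepsilon=1/K$ and $\kappa=g\alpha^2$. A neuron is a Markov process
$(x,I,J)$ with
\begin{equation}
\dot x=a-x+I,\qquad \dot I=-\alpha I+J,\qquad \dot J=-\alpha J ,
\end{equation}
in which every input adds $\varepsilon\kappa$ to $J$. Its mean firing rate must
equal $\nu(t)$. Since $I\ge0$, the potential always increases between resets.

An AS is a constant rate $\nu$ together with a stationary law $\pi$ whose output
rate is $\nu$. We write $\pi[f]$ for the average of $f$. Averaging the voltage
equation gives the output rate of any stationary law,
\begin{equation}\label{rate}
r=a+g\nu-\pi[x].
\end{equation}
Thus every AS has $(a-1)/(1-g)\le\nu\le a/(1-g)$. An AS exists for every
$K$~\cite{note1}. Our statements hold for each AS, so uniqueness is not needed.

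\subsection{Linear Stability}

For $\Rea\lambda>0$, let $n_\lambda(x,I,J)=\mathsf E\sum_ne^{-\lambda t_n}$,
where the $t_n$ are the spike times of a neuron started at $(x,I,J)$. The sum
converges, because at most $1+at+\int_0^tI$ spikes occur before time $t$. Define
\begin{equation}
\mathcal Kf=K\,[f(x,I,J+\varepsilon\kappa)-f(x,I,J)] .
\end{equation}
To first order, raising a Poisson intensity amounts to inserting one extra
point~\cite{last}. The response of the output rate to a modulation
$e^{\lambda t}$ of $\nu$ is therefore $\chi(\lambda)e^{\lambda t}$, with
\begin{equation}
\chi(\lambda)=\pi[\mathcal Kn_\lambda].
\end{equation}
This function is analytic in $\Rea\lambda>0$. The growing collective modes are
the roots of $\chi(\lambda)=1$.

\section{Phase Diagram}

\subsection{The fully coupled network}

For a given $\nu$, set
\begin{equation}
c=a+g\nu,\qquad T=\ln\frac{c}{c-1},\qquad b=\frac{g\nu}{c},\qquad
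M(z)=\frac{e^{zT}-1}{z}.
\end{equation}
The function $\nu T$ is increasing in $\nu$: its derivative is $T-b/(c-1)$, and
$T>1/c>b/(c-1)$. The fully coupled AS has the unique rate $\nu_0$ with
$\nu T=1$. Its eigenvalues are the zeros of $D(\cdot,\nu_0)$~\cite{abbott},
where
\begin{equation}
D(\lambda,\nu)=M(\lambda)-b\,\hat s(\lambda)M(\lambda+1).
\end{equation}
No zero lies in $(2\pi i/T)\mathbb Z$. Indeed $D(0)=T-b/(c-1)>0$, and at the
other points of this set only the first term vanishes.

\subsection{Networks with finite connectivity}

Introduce an auxiliary variable $\beta$ and the functions
\begin{gather}
Y_u(z)=\frac{1}{1+u}\left[M(z+1)-\frac{M(1)M(z-u)}{M(-u)}\right],\\
V(z)=\frac{Y_\beta(z+1)+Y_\lambda(z+1)}{M(z)},\qquad H(z)=\frac{M(z+1)}{M(z)} .
\end{gather}
We use two operations,
\begin{equation}
\Lambda f=\bigl(e^{(\lambda+1)T}-1\bigr)
\frac{f(\lambda+\beta)-f(\lambda+1)}{\beta-1},
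\qquad
\mathcal D=-\alpha^2\,\partial_\beta\big|_{\beta=\alpha}.
\end{equation}
For a simple zero $\lambda_0$ of $D(\cdot,\nu_0)$, define
\begin{align}
\nu_1&=-\frac{b^2\,\mathcal D\{\hat s(\beta)Y_\beta(1)\}}{T-b/(c-1)},
\label{nu1}\\
B&=\frac{b^2}{\nu}\,\mathcal D\Bigl\{b\,\hat s(\lambda)\hat s(\beta)
\bigl[\Lambda V+Y_\beta(\lambda+2)\bigr]
-\hat s(\lambda+\beta)\,\Lambda H\Bigr\},\label{B}\\
\lambda_1&=\frac{B-\nu_1\,\partial_\nu D}{\partial_\lambda D},\label{l1}
\end{align}
all evaluated at $\lambda=\lambda_0$, $\nu=\nu_0$.

\medskip\noindent
{\bf Theorem.} {\it Fix $a>1$, $0<g<1$, $m\ge1$ and $\Omega>0$. Let $\alpha$
range over a compact interval on which $D(\cdot,\nu_0)$ has a simple zero
$\lambda_0$, continuous in $\alpha$, with $\Rea\lambda_0\ge0$ and
$\Ima\lambda_0>0$. There is a constant $C$ such that the following holds for all
these $\alpha$, all $K\ge C$ and every AS.

(i) If $\Rea(\lambda_0+\lambda_1/K)\ge C/K^2$, then $\chi=1$ has a root
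\begin{equation}\label{main}
\lambda=\lambda_0+\frac{\lambda_1}{K}+O(K^{-2}),\qquad \Rea\lambda>0 .
\end{equation}
The AS is also nonlinearly unstable: the infinite network has a non-constant
solution which tends to it as $t\to-\infty$.

(ii) Suppose that, throughout the interval, $D$ has no zeros other than
$\lambda_0,\bar\lambda_0$ in $\Rea\lambda\ge0$, $|\lambda|\le\Omega$. If
$\Rea(\lambda_0+\lambda_1/K)\le-C/K^2$, then $\chi=1$ has no root with
$\Rea\lambda\ge K^{-m}$ and $|\lambda|\le\Omega$.}

\medskip
Part (i) shows that a finite connectivity suffices whenever $\Rea\lambda_0>0$.
The two parts together locate the threshold.

\medskip\noindent
{\bf Corollary.} {\it Suppose also that $\Rea\lambda_1<0$ on the interval.
Wherever $\Rea\lambda_0>0$, put
\begin{equation}\label{Kstar}
K_*=-\frac{\Rea\lambda_1}{\Rea\lambda_0}.
\end{equation}
There is a constant $C'$, independent of $\alpha$, such that (i) applies for
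$K\ge K_*+C'$ and (ii) applies for $C'\le K\le K_*-C'$.}

\medskip
To see this, write
$K^2\Rea(\lambda_0+\lambda_1/K)=|\Rea\lambda_1|\,K(K-K_*)/K_*$. In both ranges
$K|K-K_*|/K_*\ge C'/2$, so it suffices to take
$C'=\max(C,\,2C/\min|\Rea\lambda_1|)$. In this sense the critical connectivity
is $K_c=K_*+O(1)$, even as $K_*\to\infty$.

\subsection{Comparison with the published simulations}

Ref.~\cite{tattini} uses $a=1.3$ and $g=0.4$. These give $T=0.81912$,
$\nu_0=1.22082$, $c=1.78833$, $b=0.27306$ and $be^T=0.61945$.

We first verify the hypothesis of (ii) for $8\le\alpha\le9$ and every $\Omega$.
With $k=\lambda\hat s(\lambda)/(1+\lambda)$, a zero of $D$ satisfies
\begin{equation}\label{fix}
\lambda T=2\pi in+\ln\frac{1-bk}{1-be^Tk},\qquad n\in\mathbb Z .
\end{equation}
For $\Rea\lambda\ge0$ we have $|k|\le\min(1,|\lambda|)$. The power series of the
logarithm has positive coefficients, so its modulus is at most
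$|k|\ln[(1-b)/(1-be^T)]\le0.65|k|$. Hence $|\lambda-2\pi in/T|\le0.8|k|$.
\begin{itemize}
\item For $n=0$ this forces $\lambda=0$, which is not a zero of $D$.
\item For $|n|\ge2$ it gives $|\Ima\lambda|>14.5$ and $\Rea\lambda\le0.8$. Then
$1/k=(1+1/\lambda)(1+\lambda/\alpha)^2$ has negative real part. So has the
logarithm, which contradicts $\Rea\lambda\ge0$.
\item For $n=\pm1$, the derivative of the right side of Eq.~(\ref{fix}) has
modulus below $T/2$ on the relevant half-disc. There is at most one zero in each
half-disc, and it is simple.
\end{itemize}

Iterating Eq.~(\ref{fix}) with $n=1$ gives $\lambda_0$. It crosses the imaginary
axis at $\alpha_c=8.34$, the known value~\cite{vvres,olmi}, with slope
$d\Rea\lambda_0/d\alpha=0.0238$. Table~\ref{tab} lists the values of the closed
formulas at $\alpha_c$ and at the simulated value $\alpha=9$.

\begin{table}[h]
\caption{Terms of Eq.~(\ref{l1}) for $a=1.3$ and $g=0.4$.}\label{tab}
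\begin{tabular}{lcc}
\hline
 & $\alpha=\alpha_c$ & $\alpha=9$\\
\hline
$\lambda_0$ & $7.430i$ & $0.01653+7.409i$\\
$\nu_1$ & $-0.0358$ & $-0.0376$\\
$B$ & $-0.078+0.419i$ & $-0.079+0.413i$\\
$\partial_\nu D$ & $-0.271-0.044i$ & $-0.266-0.046i$\\
$\partial_\lambda D$ & $\ \ 0.0124-0.1027i\ \ $ & $\ \ 0.0128-0.1015i\ \ $\\
$\lambda_1$ & $-4.11-0.35i$ & $-4.10-0.36i$\\
\hline
\end{tabular}
\end{table}

Since $\Rea\lambda_1<0$ at $\alpha_c$, the Corollary applies on an interval
starting there. We obtain
\begin{equation}
K_c\simeq\frac{172}{\alpha-\alpha_c}\quad(\alpha\downarrow\alpha_c),
\qquad\qquad K_*\simeq248\quad(\alpha=9).
\end{equation}
The second value lies within the range $225\pm25$ measured in
Ref.~\cite{tattini}. We have not evaluated $C'$, so $248$ is an asymptotic
prediction and not a certified numerical bound.

\section{Expansion in the Inverse Connectivity}

Near threshold the growth rate is much smaller than $1$, so the response
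involves long times, over which a direct small-noise expansion of the
trajectories fails. We instead use perturbed test functions, in the spirit of
Ref.~\cite{psv}. They can be built to arbitrary order, which compensates for the
long times. All estimates below are uniform for $\alpha$ and $\nu$ in their
compact ranges and for $\lambda$ in compact sets.

\subsection{Test functions}

Introduce $\theta\in[0,T]$, $\xi$ and $\eta$ by
\begin{equation}
x=c(1-e^{-\theta}),\qquad \xi=I-g\nu,\qquad \eta=J-\alpha g\nu ,
\end{equation}
and let $Z=e^\theta/c$. A \emph{test function} is a polynomial in
$\xi,\eta,\varepsilon$ with coefficients smooth on $[0,T]$. On test functions
the generator between resets is exactly $L=L_0+L_1$, with
\begin{equation}
L_0=\partial_\theta+(\eta-\alpha\xi)\partial_\xi-\alpha\eta\,\partial_\eta,
\qquad
L_1=\xi Z\,\partial_\theta
+\nu\sum_{j\ge2}\frac{\varepsilon^{j-1}\kappa^j}{j!}\,\partial_\eta^j .
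\end{equation}
Give the monomial $\xi^j\eta^k\varepsilon^l$ the \emph{weight} $j+k+3l$. Then
$L_0$ preserves the weight, and $L_1$ raises it by at least one.

Under $\pi$, the variables $\xi,\eta$ are centered shot noises whose cumulants
of order $j$ are $O(\varepsilon^{j-1})$. If all monomials of $h$ have weight at
least $d$, it follows that $\pi[|h|]=O(\varepsilon^{d/3})$. The same bound holds
at all times after one extra input, which shifts $\xi$ and $\eta$ by
$O(\varepsilon)$.

Suppose that the jump $\Delta=f(T,\xi,\eta)-f(0,\xi,\eta)$ of a test function
does not depend on $\xi,\eta$. Each reset then lowers $f$ by $\Delta$, and
Dynkin's formula gives
\begin{equation}
\Delta\,n_\lambda=f-\mathsf E\int_0^\infty e^{-\lambda t}(\lambda-L)f\,dt .
\end{equation}
Applying $\pi[\mathcal K\,\cdot\,]$, we find
\begin{equation}\label{weak}
\Delta\,\chi=\pi[\mathcal Kf]-R[(\lambda-L)f],\qquad
R[h]=\pi\Bigl[\mathcal K\,\mathsf E\int_0^\infty e^{-\lambda t}h\,dt\Bigr].
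\end{equation}
If $h$ has weight at least $d$, then
$R[h]=O(\varepsilon^{d/3-1}/\Rea\lambda)$. Stationarity also gives
\begin{equation}\label{stat}
\pi[Lf]=0\qquad\text{if }\Delta=0 .
\end{equation}

Consider the equation $(\lambda-L_0)f=h$ for $\Rea\lambda>-\alpha$. On
polynomials homogeneous of degree $j$ in $(\xi,\eta)$, it is a linear system of
ordinary differential equations in $\theta$. Its monodromy matrix has the single
eigenvalue $e^{(\lambda+j\alpha)T}$. For $j\ge1$ there is therefore a unique
solution with $f(T)=f(0)$, which we select. For $j=0$ we select the solution
with $f(0)=0$.

\emph{Stationary averages.} Given a test function $h$, solve $Lf=h-c_h$ weight
by weight with $\lambda=0$. At each step, choose the constant so that the $j=0$
source has zero mean over $\theta$. This makes $\Delta=0$. Stopping at weight
$d$ and using Eq.~(\ref{stat}), we get $\pi[h]=c_h+O(\varepsilon^{d/3})$, with
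$c_h$ a polynomial in $\varepsilon$. Thus $\pi[h]$ has an asymptotic series,
whose first term is the $\theta$-average of $h$ at $\xi=\eta=\varepsilon=0$. For
$h=x$, Eq.~(\ref{rate}) becomes $r=1/T+O(\varepsilon)$. Since $\nu T$ has
positive derivative, every AS satisfies
\begin{equation}\label{nuexp}
\nu=\nu_0+\varepsilon\nu_1+O(\varepsilon^2),
\end{equation}
with a coefficient $\nu_1$ calculated in Sect.~V.

\emph{The response.} Start from $F_0=e^{\lambda\theta}$. For $w\ge1$, let
$(\lambda-L_0)F_w$ equal the weight-$w$ part of $L_1(F_0+\dots+F_{w-1})$. Put
$F=\sum_{w<d}F_w$. By construction, $(\lambda-L)F$ has weight at least $d$. The
jump of $F$ is independent of $\xi,\eta$, and equals
$\Delta=e^{\lambda T}-1+O(\varepsilon)$. Equation~(\ref{weak}) yields
\begin{equation}\label{key}
\Delta\,(1-\chi)=Q+O\!\left(\frac{\varepsilon^{d/3-1}}{\Rea\lambda}\right),
\qquad Q=\Delta-\pi[\mathcal KF].
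\end{equation}
The function $Q$ is analytic in the larger half-plane $\Rea\lambda>-\alpha$. It
has an asymptotic series in $\varepsilon$, whose first two terms do not depend
on $d\ge7$. Also $Q(0)=0$, because $F=1$ at $\lambda=0$.

To find the first term, write $F_1=u\xi+v\eta$. Then
\begin{equation}
(\lambda+\alpha-\partial_\theta)u=\lambda Ze^{\lambda\theta},\qquad
(\lambda+\alpha-\partial_\theta)v=u .
\end{equation}
Averaging over $\theta$ shows that, as $\varepsilon\to0$, $\pi[\mathcal KF]$
tends to $\kappa\bar v=g\hat s(\lambda)\lambda M(\lambda+1)/(cT)$. Therefore
\begin{equation}\label{Q0}
Q(\lambda)/\lambda=D(\lambda,\nu_0)+O(\varepsilon).
\end{equation}

\subsection{Location of the roots}

By Eq.~(\ref{Q0}), for small $\varepsilon$ a fixed small disc around $\lambda_0$
contains exactly one zero of $Q$,
\begin{equation}
\tilde\lambda=\lambda_0+\varepsilon\lambda_1+O(\varepsilon^2).
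\end{equation}
Section V identifies this coefficient with Eq.~(\ref{l1}). In the disc, $\Delta$
does not vanish and $|Q|\ge c_0|\lambda-\tilde\lambda|$ for a constant $c_0>0$.
Fix $d>\max(15,6m+3)$, and then take $C$ large.

In case (i) we have $\Rea\tilde\lambda\ge2\varepsilon^2$. On the circle
$|\lambda-\tilde\lambda|=\varepsilon^2$, the error in Eq.~(\ref{key}) is
$O(\varepsilon^{d/3-3})=o(\varepsilon^2)$, while $|Q|\ge c_0\varepsilon^2$. By
Rouch\'e's theorem, $1-\chi$ has a zero inside the circle. This proves
Eq.~(\ref{main}).

In case (ii) we have $\Rea\tilde\lambda\le0$. Let $\Rea\lambda\ge\varepsilon^m$
and $|\lambda|\le\Omega$. In the discs around $\lambda_0$ and $\bar\lambda_0$ we
have $|Q|\ge c_0\varepsilon^m$. Outside them $|D|$ is bounded below, so
Eq.~(\ref{Q0}) gives the same inequality, with a smaller $c_0$ if necessary. The
error in Eq.~(\ref{key}) is $O(\varepsilon^{d/3-1-m})=o(\varepsilon^m)$. Hence
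$\chi\ne1$.

\subsection{Nonlinear instability}

Here $K$ is fixed. Write $\nu(t)=\nu[1+u(t)]$, with $u$ small and decaying
exponentially as $t\to-\infty$. The process driven at this rate is the
stationary process reweighted by the Poisson likelihood ratio. Let
$\mathsf E^0$ denote the stationary average seen from an output spike at time
$0$ (the Palm average~\cite{last}), and let $\tau_k<0$ be the earlier input
times. Equality of output and input rates reads exactly
\begin{equation}\label{palm}
1+u(t)=\mathsf E^0\Bigl[\prod_k\bigl(1+u(t+\tau_k)\bigr)\Bigr]
\exp\Bigl(-K\nu\int_{-\infty}^tu\Bigr).
\end{equation}
Its linear part gives
$\chi(\lambda)=\mathsf E^0\sum_ke^{\lambda\tau_k}-K\nu/\lambda$. In particular,
$\chi\to0$ uniformly as $\Rea\lambda\to\infty$.

Choose a root $\lambda$ whose real part $\sigma>0$ exceeds half the supremum of
the real parts of all roots. Following Lyapunov's first method, seek
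\begin{equation}
u(t)=\sum_{j+k\ge1}u_{jk}\,e^{(j\lambda+k\bar\lambda)t},\qquad t\le0,\qquad
\|u\|=\sum|u_{jk}| .
\end{equation}
The right side of Eq.~(\ref{palm}) is analytic in this norm, because its series
is dominated by
$e^{K\nu\|u\|/\sigma}\,\mathsf E^0\prod_k(1+\|u\|e^{\sigma\tau_k})$. This
average is finite by the Cauchy--Schwarz inequality: the product has all moments
under the Poisson law, and so does the number of output spikes in a unit
interval.

By the choice of $\lambda$, the numbers $1-\chi(j\lambda+k\bar\lambda)$ with
$j+k\ge2$ are bounded away from zero. Prescribe a small
$u_{10}=\bar u_{01}\ne0$. The implicit function theorem then determines the
other coefficients, with norm $O(|u_{10}|^2)$, and by uniqueness $u$ is real.
This is the solution required in (i).

\section{The First-Order Coefficient}

Equations~(\ref{weak}) and (\ref{stat}) are the weak forms of the linearized and
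stationary population equations. The recursions of Sect.~IV\,A determine the
series for $\pi$ and $\chi$ from these identities alone. Any formal power-series
solution of the population equations must therefore have the same coefficients.
We now calculate such a solution.

\subsection{Moment equations}

For a time-dependent rate, let $\bar I=g\,s*\nu$ and $G=a+\bar I-x$, and center
$\xi,\eta$ at their instantaneous means. The moments
$\rho_{jk}(x,t)=\mathsf E[\xi^j\eta^k\delta(x-x(t))]$ obey
\begin{equation}
\partial_t\rho_{jk}+\partial_x(G\rho_{jk}+\rho_{j+1,k})
=-(j+k)\alpha\rho_{jk}+j\rho_{j-1,k+1}
+\nu(t)\sum_{l\ge2}\binom kl\kappa^l\varepsilon^{l-1}\rho_{j,k-l},
\end{equation}
with equal fluxes at $x=0$ and $x=1$. At order $\varepsilon^l$ only the moments
with $j+k\le2l$ appear, and they are solved for from the highest degree
downwards. At order $\varepsilon$ the third moments vanish. Substitution then
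shows that the second moments are $\mathsf E[\xi^j\eta^k]\,\rho_{00}$.

The two first moments can be combined as $\rho_{10}=\mathcal Dw$ and
$\rho_{01}=\alpha^2w|_{\beta=\alpha}$, where
\begin{equation}
\partial_tw+\partial_x(Gw+\sigma_\beta\rho_{00})=-\beta w,\qquad
\sigma_\beta(t)=\varepsilon g^2\int_0^\infty
s(\tau)e^{-\beta\tau}\nu(t-\tau)\,d\tau .
\end{equation}
This uses $\mathcal D\sigma_\beta=\mathsf E\xi^2$ and
$\alpha^2\sigma_\alpha=\mathsf E\xi\eta$.

Introduce primitives by $\rho_{00}=\partial_xP$ and $w=\partial_xW$, and let
$U=\mathcal DW$. A prime denotes $\partial_\theta$, and
$\partial_x=Z\partial_\theta$. With $\delta I$ the deviation of $\bar I$ from
its stationary value, we have, up to $O(\varepsilon^2)$,
\begin{align}
\partial_tP+(1+Z\,\delta I)P'+ZU'&=0,\label{P}\\
\partial_tW+\beta W+(1+Z\,\delta I)W'+\sigma_\beta ZP'&=0.\label{W}
\end{align}
The boundary conditions are $P(T)=P(0)+1$ and $W(T)=W(0)$. The output rate is
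$-\partial_tP$ at $\theta=0$.

We need two elementary integrals. First, let $\Gamma_u$ solve
$\Gamma_u'+u\Gamma_u=Z$ with $\Gamma_u(T)=\Gamma_u(0)$. Then
\begin{equation}\label{int1}
\Gamma_u'=\frac{e^\theta-M(1)e^{-u\theta}/M(-u)}{c(1+u)},\qquad
\int_0^Te^{z\theta}\Gamma_u'\,d\theta=\frac{Y_u(z)}{c}.
\end{equation}
Second, suppose $X'+pX=S$ with $X(T)=X(0)$, and write
$\langle S\rangle_z=M(z)^{-1}\int_0^Te^{z\theta}S\,d\theta$. Then
$pX(0)=\langle S\rangle_p$, and an integration by parts gives
\begin{equation}\label{int2}
\int_0^Te^{q\theta}X'\,d\theta
=(e^{qT}-1)\,\frac{\langle S\rangle_p-\langle S\rangle_q}{p-q}.
\end{equation}

\subsection{The asynchronous state}

In the AS, $\partial_tP=-\nu$ and
$\sigma_\beta=\varepsilon g^2\nu\hat s(\beta)$. Equations~(\ref{P}) and
(\ref{W}) give
\begin{equation}
W_0=-\varepsilon g^2\nu^2\hat s(\beta)\Gamma_\beta,\qquad P_0'=\nu-ZU_0' .
\end{equation}
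The normalization $\int_0^TP_0'\,d\theta=1$ becomes
\begin{equation}
\nu T=1-\varepsilon b^2\,\mathcal D\{\hat s(\beta)Y_\beta(1)\}
+O(\varepsilon^2).
\end{equation}
Inserting Eq.~(\ref{nuexp}) yields Eq.~(\ref{nu1}).

\subsection{The collective mode}

Perturb the input rate by $e^{\lambda t}$. Then $\delta I=he^{\lambda t}$ with
$h=g\hat s(\lambda)$, and
$\delta\sigma_\beta=\varepsilon g^2\hat s(\lambda+\beta)e^{\lambda t}$. Write
$\delta P=\phi\,e^{\lambda t}$, $\delta W=W_1e^{\lambda t}$ and
$U_1=\mathcal DW_1$. Equation~(\ref{P}) gives
\begin{equation}
\phi'+\lambda\phi=-hZ(\nu-ZU_0')-ZU_1',\qquad \phi(T)=\phi(0),\qquad
\chi=-\lambda\phi(0).
\end{equation}
Multiplying by $e^{\lambda\theta}$ and integrating, we obtain
\begin{equation}\label{chiM}
\chi M(\lambda)=b\,\hat s(\lambda)M(\lambda+1)
+\int_0^Te^{\lambda\theta}\bigl(ZU_1'-hZ^2U_0'\bigr)\,d\theta .
\end{equation}
In Eq.~(\ref{W}) it suffices to use the leading term
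$\phi=-h\nu\Gamma_\lambda$, so that
\begin{equation}
W_1'+(\lambda+\beta)W_1=\varepsilon g^2\nu
\bigl[h\nu\,\hat s(\beta)\,Z(\Gamma_\beta'+\Gamma_\lambda')
-\hat s(\lambda+\beta)\,Z\bigr].
\end{equation}
By Eq.~(\ref{int1}),
\begin{equation}
\langle Z(\Gamma_\beta'+\Gamma_\lambda')\rangle_z=\frac{V(z)}{c^2},\qquad
\langle Z\rangle_z=\frac{H(z)}{c},\qquad
\int_0^Te^{\lambda\theta}Z^2\Gamma_\beta'\,d\theta
=\frac{Y_\beta(\lambda+2)}{c^3}.
\end{equation}
Apply Eq.~(\ref{int2}) to $W_1$ with $p=\lambda+\beta$ and $q=\lambda+1$. Since
$h\nu/c=b\hat s(\lambda)$, the integral in Eq.~(\ref{chiM}) equals
$\varepsilon B$, with $B$ as in Eq.~(\ref{B}). Near $\lambda_0$ we therefore
have
\begin{equation}
\frac{Q}{\Delta}=\frac{D(\lambda,\nu)-\varepsilon B}{M(\lambda)}
+O(\varepsilon^2).
\end{equation}
Inserting Eq.~(\ref{nuexp}) and solving for the zero gives Eq.~(\ref{l1}). This
completes the proof of the Theorem.

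\section{Discussion}

For unreliable synapses, the size-independent threshold observed in
Ref.~\cite{tattini} results from a balance between two rates. The fully coupled
network amplifies the collective mode at rate $\Rea\lambda_0$, and random
transmission damps it at rate $|\Rea\lambda_1|/K$. Neither involves $N$. The
measured threshold is as large as a few hundred because $\alpha=9$ is close to
$\alpha_c$, where the first rate vanishes.

A rough estimate shows where most of the damping comes from. Slow input
fluctuations make the spike times diffuse, with variance
$\varepsilon g^2\nu\bar Z^2$ per unit time, where $\bar Z=M(1)/(cT)$. This
suggests
$\Rea\lambda_1\approx-\tfrac12(\Ima\lambda_0)^2g^2\nu\bar Z^2\approx-4.0$ at
$\alpha=9$, close to the value in Table~\ref{tab}. Equation~(\ref{l1}) also
includes the synaptic filtering of the noise, its modulation by the oscillation,
and the shift of the firing rate.

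The result has three limits. It concerns the infinite network of Sect.~II\,B and
gives no finite-$N$ error bound. Part (ii) excludes growth faster than any
prescribed power of $1/K$ in any fixed frequency band, which is less than a
proof of stability at all frequencies. Finally, we prove the onset of the
oscillatory instability, while its saturation into periodic PS is known from
simulations~\cite{tattini}.

Reliable synapses are not covered, and the value $725\pm25$ remains to be
derived. On a frozen graph the input fluctuations are nearly periodic, so they
can act on a neuron at first order in their amplitude $K^{-1/2}$. We conjecture
that the damping is then of order $K^{-1/2}$. The quenched threshold would
diverge as $(\alpha-\alpha_c)^{-2}$, faster than the annealed law
$(\alpha-\alpha_c)^{-1}$ obtained here.

\begin{thebibliography}{99}
\bibitem{note1} Regard $x$ as a point on a circle. For each input rate, the
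Krylov--Bogolyubov argument gives a stationary law. All such laws have the same
output rate $r$, because two neurons driven by the same current cannot overtake
each other. The function $r(\nu)$ is continuous by Eq.~(\ref{rate}), since weak
limits of stationary laws are stationary and give no mass to the threshold.
Finally, $r-\nu$ changes sign between $(a-1)/(1-g)$ and $a/(1-g)$.
\end{thebibliography}

\end{document}
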